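\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp polynomial decay of spectral gaps]{A Short Proof of Sharp Polynomial Gap Decay for $C^k$ Quasi-Periodic Schr\"odinger Operators}
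\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gap estimates of Cai, Gao and He for quasi-periodic Schr\"odinger operators with a small $C^k$ potential $V$ and a frequency of Diophantine exponent $\tau$. The proof gives more. For $k\ge24\tau$, the gap with label $m$ has length at most $C\|V\|_k|m|^{-k}$, and for generic $V$ the exponent $k$ cannot be increased. We use finitely many KAM steps, all proved here, and the Lipschitz dependence of gap edges on the potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Let $\T^d=\R^d/\Z^d$. A potential $V\in C^k(\T^d,\R)$, a frequency $\alpha\in\R^d$ and a phase $\theta\in\T^d$ determine the operator
\[
(H_{V,\alpha,\theta}u)_j=u_{j+1}+u_{j-1}+V(\theta+j\alpha)u_j
\]
on $\ell^2(\Z)$. The frequency will always belong to $\mathrm{DC}_d(\gamma,\tau)$, with $\gamma>0$ and $\tau>d$. This means that
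\[
\|\ip n\alpha\|_\T\ge\gamma|n|^{-\tau},\qquad n\in\Z^d\setminus\{0\},
\]
where $\|x\|_\T=\dist(x,\Z)$ and $|n|=|n_1|+\dots+|n_d|$. The spectrum $\Sigma_{V,\alpha}$ is then the same for all phases. Its gaps, collapsed or not, are the intervals $G_m(V)=(E_m^-(V),E_m^+(V))$ labelled by $m\in\Z^d\setminus\{0\}$; see Section~\ref{s:ids}.

First-order perturbation theory suggests that $|G_m(V)|$ behaves like the $m$-th Fourier coefficient of $V$, and so should be of order $|m|^{-k}$ at worst. Cai, Gao and He \cite{CGH} recently proved this up to a loss of $34\tau$ in the exponent, and showed by examples that the coefficient of $k$ is optimal. Our aim is to find a much shorter route to their theorem. The route we take also removes the loss.

\begin{theorem}\label{main}
Let $\alpha\in\mathrm{DC}_d(\gamma,\tau)$ and let $k\ge24\tau$ be an integer. There are $\varepsilon_*,C_*>0$, depending only on $\gamma,\tau,k,d$, such that the following holds in the ball $\cU=\{V\in C^k(\T^d,\R):\|V\|_k<\varepsilon_*\}$.
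\begin{enumerate}[label=(\arabic*)]
\item For all $V\in\cU$ and $m\in\Z^d\setminus\{0\}$,
\[
|G_m(V)|\le C_*\|V\|_k\,|m|^{-k}.
\]
\item For all $V$ in a dense $G_\delta$ subset of $\cU$ and all $\delta>0$, there are infinitely many $m$ with
\[
|G_m(V)|>|m|^{-k-\delta}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CGH}, which reads as follows.

\begin{corollary}\label{cor}
Let $\alpha\in\mathrm{DC}_d(\gamma,\tau)$ and $0<\sigma<\frac16$. Let $k>(\frac{30}\sigma+2)\tau+2$ be an integer, and let $\max\{\frac{30}\sigma,\frac{k-3}\tau-2\}<D<\frac{k-2}\tau-2$. There is $\varepsilon=\varepsilon(\sigma,\gamma,\tau,k,d)>0$ such that:
\begin{enumerate}[label=(\arabic*)]
\item if $\|V\|_k\le\varepsilon$, then $|G_m(V)|\le\varepsilon^{\frac1{6(D-5)}}|m|^{-(k-34\tau)}$ for all $m\ne0$;
\item if $k>361\tau$, $\delta\in(0,1)$ and $\varepsilon_0\in(0,\varepsilon)$, then some $V$ with $\|V\|_k\le\varepsilon_0$ satisfies $|G_{m_i}(V)|\ge|m_i|^{-(1+\delta)k-6\tau}$ along a sequence with $|m_i|\to\infty$.
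\end{enumerate}
\end{corollary}

\begin{proof}
Here $k>182\tau$ and $D>180$. Take $\varepsilon=\min\{1,\varepsilon_*/2,C_*^{-2}\}$. Then $C_*\varepsilon\le\varepsilon^{1/2}\le\varepsilon^{1/(6(D-5))}$, so (1) follows from Theorem~\ref{main}(1). For (2), pick $V$ with $\|V\|_k\le\varepsilon_0$ in the dense set of Theorem~\ref{main}(2), and note that $k+\delta\le(1+\delta)k+6\tau$.
\end{proof}

\subsection{Reducibility}
Eliasson \cite{El} showed how to run a KAM scheme at every energy for a small analytic potential, by removing each resonance with a rotation. Hadj Amor \cite{HA} treated the discrete operator. Hou and You \cite{HY} observed that all nonresonant modes can be eliminated at once without shrinking the strip of analyticity. Cai, Chavaudret, You and Zhou \cite{CCYZ} combined this with analytic approximation, along scales that are squared at each step, to obtain almost reducibility for $C^k$ cocycles. Reducibility theorems in finite regularity followed in \cite{CG,CLW}, and Wang and You \cite{WY} have developed the theory in more general Fourier algebras.

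The iteration in Section~\ref{s:kam} is a stripped-down form of the one in \cite{CCYZ}, and its ingredients are due to \cite{El,HY,CCYZ}. We include all proofs and quote no reducibility theorem.

\subsection{Spectral gaps}
For periodic operators, the correspondence between smoothness and gap decay is classical \cite{DM}. For small analytic quasi-periodic potentials, exponential decay was proved by Damanik and Goldstein \cite{DG} and by Leguil, You, Zhao and Zhou \cite{LYZZ}. In the $C^k$ class, Cai and Wang \cite{CW} obtained the exponent $k/9$, which was raised to $k-34\tau$ in \cite{CGH}. The proofs in \cite{LYZZ,CW,CGH} reduce the cocycle at a gap edge to a parabolic constant, and then apply the averaging argument of Moser and P\"oschel \cite{MP}.

The lower bound in \cite{CGH} adapts a construction of He and Cheng. It starts from an explicit lacunary Fourier series and follows one resonant coefficient through a second KAM scheme. Our potentials are generic rather than explicit. Opening a collapsed gap by averaging, and then appealing to Baire's theorem, is a familiar way to prove generic Cantor spectrum \cite{MP,El,Pu,CG}. Section~\ref{s:lower} is a quantitative version of that argument.

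\subsection{Main ideas of the proof}
A gap edge moves by at most $\|V-W\|_0$ when $V$ is replaced by $W$. Both halves of the proof are built on this fact.

For the upper bound, we replace $V$ by a trigonometric polynomial $V_N$ whose degree $N$ is a small multiple of $|m|$. This costs $O(|m|^{-k})$, and it is the only estimate that has to be sharp. For $V_N$, finitely many crude KAM steps bring the cocycle within $O(N^{-2k})$ of a constant, using a conjugacy of degree at most $|m|/2$. In the gap labelled $m$, such a conjugacy cannot account for the whole rotation number, so the constant is essentially a rotation. Solutions therefore grow very slowly, which forces the energy to be very close to the spectrum. We never pass to a limit or record which steps were resonant, and no parabolic normal form appears.

For the lower bound, it suffices to open one distant gap of a trigonometric polynomial. The same conjugacy supplies an approximate Bloch wave $\psi$. We perturb by a multiple of $\Re\psi^2$, so that the first-order effect is the mean of a square and cannot cancel. Since gap edges are stable, later perturbations do not have to be followed at all.

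\subsection{Organization of the paper}
Section~\ref{s:pre} fixes notation and proves three elementary lemmas. Section~\ref{s:dyn} contains the iteration and the proof of Theorem~\ref{main}(1). Theorem~\ref{main}(2) is proved in Section~\ref{s:lower}.

\section{Preliminaries}\label{s:pre}

From now on $\alpha$ and $k$ are as in Theorem~\ref{main}. We often use that $\tau>d\ge1$. Constants $C,c>0$ depend only on $\gamma,\tau,k,d$ unless we say otherwise. Matrices carry the Euclidean operator norm, so $\|A^{-1}\|=\|A\|\ge1$ on $\SL$. We write $\|F\|_r$ for the largest sup norm of a derivative of $F$ of order at most $r$, and $[F]$ for the mean of $F$.

For a scalar or matrix function $F(\theta)=\sum_{n\in\frac12\Z^d}\widehat F(n)e^{2\pi i\ip n\theta}$ and a real number $N\ge4$, put
\[
|F|_N=\sum_n\|\widehat F(n)\|\,N^{|n|/N}.
\]
This is a translation invariant Banach algebra norm. It dominates $\|F\|_0$ and is nonincreasing in $N$. If $B$ takes values in $\SL$, then $|B^{-1}|_N=|B|_N$, because the adjugate is a linear isometry of $2\times2$ matrices. Since $N^{|n|/N}\ge e^{|n|/N}$,
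\begin{equation}\label{decay}
\|\widehat F(n)\|\le e^{-|n|/N}|F|_N,\qquad \|F\|_r\le C_rN^r|F|_N.
\end{equation}

\subsection{Cocycles, conjugation and rotation number}
By a \emph{cocycle} we mean a continuous map $\cA:\T^d\to\SL$ homotopic to a constant, iterated over the translation by $\alpha$. The equation $H_{V,\alpha,\theta}u=Eu$ corresponds to the cocycle $S_E^V$ below. We also write $R_\phi$ for the rotation by $2\pi\phi$:
\[
S_E^V(\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix},\qquad
R_\phi=\begin{pmatrix}\cos2\pi\phi&-\sin2\pi\phi\\ \sin2\pi\phi&\cos2\pi\phi\end{pmatrix}.
\]
A \emph{conjugacy} is a continuous map $B:\R^d\to\SL$ with $B(\cdot+e)=\pm B$ for each $e\in\Z^d$. As a map on $\R^d/2\Z^d$ it is homotopic to $\theta\mapsto R_{\ip n\theta/2}$ for a unique $n=\deg B\in\Z^d$, and degrees add under products. We set
\[
\cA^B(\theta)=B(\theta+\alpha)^{-1}\cA(\theta)B(\theta),\qquad\text{so that}\qquad(\cA^B)^Z=\cA^{BZ}.
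\]

Identify $x\in\R/\Z$ with the line of angle $\pi x$. The action of $\cA(\theta)$ on lines lifts to a continuous family of increasing maps $f_\theta:\R\to\R$. The limit
\[
\varrho(\cA)=\lim_{j\to\infty}\tfrac1j\,f_{\theta+(j-1)\alpha}\circ\dots\circ f_\theta(x)\pmod\Z
\]
exists and does not depend on $\theta$ or $x$ \cite{He,JM}. It is twice the usual fibered rotation number. In particular $\varrho(\pm R_\phi)=2\phi$, and
\begin{equation}\label{rot}
\varrho(\cA^B)=\varrho(\cA)-\ip{\deg B}\alpha\pmod\Z.
\end{equation}

\subsection{Integrated density of states and spectral gaps}\label{s:ids}
Let $\cN_V$ be the integrated density of states, that is, the limiting eigenvalue distribution function of the restrictions of $H_{V,\alpha,\theta}$ to long intervals. We use the following standard facts, valid for every continuous $V$ \cite{AS,DS,DF}. The function $\cN_V$ is continuous, the measure $d\cN_V$ has support $\Sigma_{V,\alpha}$, and $\varrho(S_E^V)=-\cN_V(E)$ modulo $\Z$. For $m\neq0$, the gap edges are defined, as in \cite{CGH}, by
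\begin{equation}\label{label}
\begin{aligned}
{[E_m^-(V),E_m^+(V)]}&=\{E:\cN_V(E)=1-\{\ip m\alpha\}\}\\
&=\{E:\varrho(S_E^V)=\ip m\alpha\bmod\Z\},
\end{aligned}
\end{equation}
where $\{x\}$ denotes the fractional part of a number $x$. Both edges lie in $\Sigma_{V,\alpha}\subset[-2-\|V\|_0,2+\|V\|_0]$, and the open interval between them is disjoint from $\Sigma_{V,\alpha}$.

\subsection{Approximation by trigonometric polynomials}
Fix a smooth even function $\chi:\R^d\to\R$, supported in $\{|x|\le1\}$ and equal to $1$ near the origin. Let $V_N$ be the real trigonometric polynomial with coefficients $\chi(n/N)\widehat V(n)$. It is the convolution of $V$ with a rescaled Schwartz kernel that has integral $1$ and vanishing higher moments. Taylor's formula therefore gives Jackson's estimate
\begin{equation}\label{jackson}
\|V-V_N\|_0\le C\|V\|_kN^{-k}.
\end{equation}
If $V$ is a trigonometric polynomial, then $V_N=V$ for all large $N$.

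\subsection{Auxiliary lemmas}

\begin{lemma}\label{lip}
For continuous potentials $V,W$ we have $|E_m^\pm(V)-E_m^\pm(W)|\le\|V-W\|_0$. In particular,
\[
\big||G_m(V)|-|G_m(W)|\big|\le2\|V-W\|_0,\qquad|G_m(V)|\le2\|V\|_0.
\]
\end{lemma}

\begin{proof}
With $a=\|V-W\|_0$, the min-max principle gives $\cN_V(E-a)\le\cN_W(E)\le\cN_V(E+a)$. Now use \eqref{label}. For the last bound take $W=0$, which has no open gap.
\end{proof}

The next lemma is Sch'nol's argument in quantitative form.

\begin{lemma}\label{schnol}
If $\|(S_E^V)^B\|_0\le1+\xi$ for some conjugacy $B$, then $\dist(E,\Sigma_{V,\alpha})\le2\xi$.
\end{lemma}

\begin{proof}
Let $H=H_{V,\alpha,0}$ and let $u\ne0$ solve $Hu=Eu$. By hypothesis $u_j=O((1+\xi)^{|j|})$. So for $\kappa>1+\xi$ the sequence $x_j=\kappa^{-|j|}u_j$ is in $\ell^2(\Z)$, and
\[
((H-E)x)_j=(1-\kappa^{|j+1|-|j|})x_{j+1}+(1-\kappa^{|j-1|-|j|})x_{j-1}.
\]
Hence $\|(H-E)x\|\le2(\kappa-1)\|x\|$. Let $\kappa\downarrow1+\xi$.
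\end{proof}

Part (1) of the last lemma is a version of \cite[Lemma 8.1]{HY}.

\begin{lemma}\label{const}
Let $A\in\SL$ be a constant with $\|A\|\le5$.
\begin{enumerate}[label=(\arabic*)]
\item If $\varrho(A)=2\phi\ne0$ modulo $\Z$, then $A=\pm PR_\phi P^{-1}$ for some $P\in\SL$ with $\|P\|^2\le3/\|2\phi\|_\T$.
\item If $\cA$ is a cocycle with $\|\cA-A\|_0\le\xi\le\frac1{10}$, then $\varrho(\cA)=\varrho(R_{t/2}A)$ for some $|t|\le3\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\varrho(A)\neq0$, the matrix $A$ has no real eigenvector. So it is conjugate in $\SL$ to a rotation, which by \eqref{rot} is $\pm R_\phi$. With $J=R_{1/4}$ we have
\[
A-A^{-1}=\pm2\sin(2\pi\phi)PJP^{-1}=\pm2\sin(2\pi\phi)PP^{\mathsf T}J.
\]
Take norms and use $|\sin2\pi\phi|\ge2\|2\phi\|_\T$.

(2) Let $f$ lift the action of $A$ on lines. Since $\|Av\|\ge\|v\|/5$, the lifts of $\cA(\theta)$ can be chosen so that $f-3\xi\le f_\theta\le f+3\xi$. All these maps are increasing, so the rotation number of the family $f_\theta$ lies between those of $f-3\xi$ and $f+3\xi$. The rotation number of $f+t$ is continuous in $t$, and $f+t$ lifts $R_{t/2}A$. The intermediate value theorem finishes the proof.
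\end{proof}

\section{Dynamical estimates and the upper bound}\label{s:dyn}

\subsection{Quantitative almost reducibility}\label{s:kam}
We first eliminate nonresonant modes, following \cite[Lemma 3.1]{HY} and \cite[Lemma 3.1]{CCYZ}.

\begin{lemma}\label{nonres}
Let $N\ge4$, $K>0$ and $0<\eta<1$. Let $A\in\SL$ satisfy $\|A\|\le5$, and suppose that
\begin{equation}\label{nr}
\|\ip n\alpha\|_\T\ge\eta,\qquad\|\ip n\alpha-\varrho(A)\|_\T\ge\eta\qquad\text{for }0<|n|\le K.
\end{equation}
There are absolute constants $c,C>0$ such that, for every cocycle $\cA$ with $|\cA-A|_N\le\xi\le c\eta^6$, one can find $Y,G:\T^d\to\mathrm{sl}(2,\R)$ with
\[
\cA^{e^Y}=Ae^G,\qquad|Y|_N\le1,\qquad|G|_N\le C\xi,\qquad\widehat G(n)=0\ \text{ for }0<|n|\le K.
\]
\end{lemma}

\begin{proof}
Write $\cA=Ae^F$ with $F$ traceless and $|F|_N\le C\xi$. For $Y:\T^d\to\mathrm{sl}(2,\R)$ put $Y'=A^{-1}Y(\cdot+\alpha)A$ and $\cL Y=Y'-Y$. If $|Y|_N\le\sqrt\xi$, then $\cA^{e^Y}=Ae^G$ with
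\[
G=\log\big(e^{-Y'}e^Fe^Y\big)=F-\cL Y+\Phi(Y),
\]
where $\Phi(Y)$ is a convergent power series in $Y',F,Y$ whose terms have degree at least two. On the ball $|Y|_N\le\sqrt\xi$, the map $\Phi$ is thus bounded by $C\xi$ and has Lipschitz constant at most $C\sqrt\xi$.

Let $\Pi$ be the projection onto the modes $0<|n|\le K$, and let $\lambda^{\pm1}$ be the eigenvalues of $A$. On the $n$-th mode, $\cL$ acts as a linear map of $\mathrm{sl}(2,\mathbb C)$ of norm at most $26$, with eigenvalues
\[
z-1,\qquad z\lambda^2-1,\qquad z\lambda^{-2}-1,\qquad\text{where }z=e^{2\pi i\ip n\alpha}.
\]
Whether or not $A$ is elliptic, the two numbers $\lambda^{\pm2}$ have arguments $\pm2\pi\varrho(A)$. A complex number with argument $2\pi x$ is at distance at least $\|x\|_\T$ from $1$. So by \eqref{nr}, applied to $\pm n$, all three eigenvalues have modulus at least $\eta$. Cramer's rule shows that $\cL^{-1}\Pi$ has norm at most $C\eta^{-3}$.

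For small $c$ it follows that $Y\mapsto\cL^{-1}\Pi(F+\Phi(Y))$ is a contraction of the ball $|Y|_N\le\sqrt\xi$ into itself. At its fixed point, $G=(1-\Pi)(F+\Phi(Y))$, which has the stated properties.
\end{proof}

A resonance is removed by Eliasson's rotation \cite{El}. This gives a single KAM step that applies to every constant and gains any prescribed power of $N$.

\begin{lemma}\label{step}
Let $L\ge12\tau$, and let $N$ be sufficiently large in terms of $L,\gamma,\tau$. Suppose that $\|A\|\le5$ and $|\cA-A|_N\le\xi\le N^{-8\tau}$. Then there are a conjugacy $Z$ and a constant $A_+\in\SL$ with
\[
|Z|_{N^2}\le N^\tau,\quad|\deg Z|\le LN,\quad\|A_+\|\le\|A\|+N^{-1},\quad|\cA^Z-A_+|_{N^2}\le\xi N^{-L/3}.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $L$. Let $\eta=\frac\gamma2(L^2N)^{-\tau}$, so that
\begin{equation}\label{dc}
\|\ip n\alpha\|_\T\ge2\eta\qquad\text{for }0<|n|\le L^2N.
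\end{equation}
We first choose a conjugacy $Q$ and a scale $N'$ such that $A'=A^Q$ is constant and satisfies \eqref{nr} with $K=LN'$.

\emph{Nonresonant case.} If $A$ satisfies \eqref{nr} with $K=LN$, take $Q=I$ and $N'=N$.

\emph{Resonant case.} Otherwise $\|\ip{n_*}\alpha-\varrho(A)\|_\T<\eta$ for some $0<|n_*|\le LN$. Then $\|\varrho(A)\|_\T\ge\eta$ by \eqref{dc}, and Lemma~\ref{const}(1) gives $A=\pm PR_\phi P^{-1}$ with $\|P\|^2\le CN^\tau$. Take
\[
Q(\theta)=PR_{\ip{n_*}\theta/2},\qquad N'=LN.
\]
Now $A'=\pm R_{\phi-\ip{n_*}\alpha/2}$ has $\|\varrho(A')\|_\T<\eta$, so \eqref{dc} yields \eqref{nr} with $K=L^2N$. Moreover $|Q|_{N'}\le2\|P\|\sqrt{N'}$.

In both cases $\|A'\|\le\|A\|$, $|\deg Q|\le LN$ and $|Q|_{N'}^2\le CN^{\tau+1}$. Hence
\[
|\cA^Q-A'|_{N'}\le CN^{\tau+1}\xi\le CN^{1-7\tau}=o(\eta^6).
\]
Lemma~\ref{nonres} at scale $N'$ provides $Z=Qe^Y$ with $\cA^Z=A'e^G$, where $|G|_{N'}\le CN^{\tau+1}\xi$ and $G$ has no modes with $0<|n|\le LN'$. Set $A_+=A'e^{[G]}$. The first three bounds follow at once, since $N^2\ge N'$ and $(\tau+1)/2<\tau$.

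For the fourth, let $N\ge4L$ and $|n|>LN'$. Then
\[
(N^2)^{|n|/N^2}\le N^{|n|/(2N')}\le N^{-L/2}(N')^{|n|/N'}.
\]
Consequently
\[
|\cA^Z-A_+|_{N^2}\le C\,|G-[G]|_{N^2}\le CN^{\tau+1-L/2}\xi\le\xi N^{-L/3},
\]
because $L/6\ge2\tau>\tau+1$.
\end{proof}

We now apply this step along the scales $\dots,N^{1/4},N^{1/2},N$, ending at a prescribed $N$.

\begin{theorem}\label{iter}
There are $N_0\ge4$ and $C_1\ge1$ with the following property. Let $V\in C^k(\T^d,\R)$ satisfy $\varepsilon\coloneqq C_1\|V\|_k\le1$, and let $|E|\le3$. For every real $N\ge N_0$ there are a conjugacy $B$ and a constant $A\in\SL$ with
\begin{equation}\label{ind}
\begin{gathered}
|B|_{N^2}\le N^{2\tau},\qquad|\deg B|\le12kN,\qquad\|A\|\le5-N^{-1},\\
\big|(S_E^{V_N})^B-A\big|_{N^2}\le\varepsilon N^{-2k}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
We first show that \eqref{ind} at scale $M=\sqrt N\ge N_0$ implies \eqref{ind} at scale $N$, provided $N_0$ is large. The choice of $N_0$ will not depend on $C_1\ge1$. Let $B',A'$ be given at scale $M$, so that $|B'|_N\le N^\tau$. The polynomial $V_N-V_M$ has at most $(2N+1)^d$ modes, each of weight at most $N$. By \eqref{jackson},
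\[
|V_N-V_M|_N\le N(2N+1)^d\|V_N-V_M\|_0\le C\varepsilon N^{d+1-k/2}.
\]
Since $k\ge24\tau$ and $d+1<2\tau$, we obtain
\[
\big|(S_E^{V_N})^{B'}-A'\big|_N\le\varepsilon N^{-k}+C\varepsilon N^{2\tau+d+1-k/2}\le\varepsilon N^{-8\tau}.
\]
Apply Lemma~\ref{step} with $L=6k$, and put $B=B'Z$ and $A=A_+$. Then \eqref{ind} holds at scale $N$, because $12k\sqrt N+6kN\le12kN$ and $N^{-1/2}\ge2N^{-1}$.

It remains to start the induction. For $N_0\le N<N_0^2$, take $B=I$ and $A=S_E^0$, which has norm at most $4$. In this bounded range $|V_N|_{N^2}\le C(N_0)\|V\|_k$, so \eqref{ind} holds once $C_1$ is large.
\end{proof}

We enlarge $C_1$ so that $C_1\|V\|_k\le1$ also implies $\|V\|_0\le1$ and $\|V_N\|_0\le1$ for all $N\geqslant 4$. All gap edges of $V$ and $V_N$ then lie in $[-3,3]$. The radius of $\cU$ is $\varepsilon_*=1/C_1$.

The next lemma is the point at which the label enters.

\begin{lemma}\label{normal}
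Let $V$ be continuous, $m\ne0$ and $E\in[E_m^-(V),E_m^+(V)]$. Suppose that
\[
\|(S_E^V)^B-A\|_0\le\xi\le\tfrac1{10},\qquad\|A\|\le5,\qquad|\deg B|\le|m|/2,
\]
for a conjugacy $B$ and a constant $A\in\SL$. Put $m'=m-\deg B$. Then there is $P\in\SL$ with $\|P\|^2\le C|m|^\tau$ such that the conjugacy $\cB(\theta)=B(\theta)PR_{\ip{m'}\theta/2}$, of degree $m$, satisfies
\[
\big\|(S_E^V)^{\cB}\mp I\big\|_0\le C|m|^\tau\xi
\]
for one choice of sign.
\end{lemma}

\begin{proof}
By \eqref{rot} and \eqref{label}, $\varrho((S_E^V)^B)=\ip{m'}\alpha$. Lemma~\ref{const}(2) gives a constant $A'$ with $\|A'\|\le5$, $\|A'-A\|\le C\xi$ and $\varrho(A')=\ip{m'}\alpha$. As $0<|m'|\le2|m|$, Lemma~\ref{const}(1) gives $A'=\pm PR_{\ip{m'}\alpha/2}P^{-1}$ with $\|P\|^2\le C|m|^\tau$. Conjugation by $PR_{\ip{m'}\theta/2}$ takes $A'$ to $\pm I$ and multiplies the error by at most $\|P\|^2$.
\end{proof}

\subsection{An upper bound for spectral gaps}

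\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $N=|m|/(24k)$. If $N<N_0$, the bound $|G_m(V)|\le2\|V\|_0$ suffices. Otherwise, let $E$ be the midpoint of $[E_m^-(V_N),E_m^+(V_N)]$. Theorem~\ref{iter} gives a conjugacy of degree at most $|m|/2$, so Lemma~\ref{normal} applies to $V_N$. It yields
\[
\big\|(S_E^{V_N})^{\cB}\big\|_0\le1+C\|V\|_k|m|^{\tau-2k}.
\]
By Lemma~\ref{schnol},
\[
|G_m(V_N)|=2\dist(E,\Sigma_{V_N,\alpha})\le C\|V\|_k|m|^{\tau-2k}.
\]
Finally, Lemma~\ref{lip} and \eqref{jackson} give
\[
|G_m(V)|\le|G_m(V_N)|+2\|V-V_N\|_0\le C_*\|V\|_k|m|^{-k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}(2)}\label{s:lower}

The lower bound rests on the following statement about a single gap.

\begin{lemma}\label{open}
Let $0<\delta<1$ and let $V\in\cU$ be a trigonometric polynomial. For all $m$ with $|m|$ large, there is $W\in C^\infty(\T^d,\R)$ with
\[
\|W\|_k\le C|m|^{-\delta/2},\qquad|G_m(V+W)|\ge2|m|^{-k-\delta}.
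\]
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For integers $j\ge2$, let $\cU_j$ be the set of $V\in\cU$ such that $|G_m(V)|>|m|^{-k-1/j}$ for some $m$ with $|m|\ge j$. This set is open by Lemma~\ref{lip}. It is dense in $\cU$ by Lemma~\ref{open}, because trigonometric polynomials are dense in $C^k$. By Baire's theorem, $\bigcap_j\cU_j$ is a dense $G_\delta$ subset of $\cU$, and each of its elements has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{open}]
Throughout, $|m|\to\infty$ with $V$ and $\delta$ fixed. Let $E=E_m^+(V)$.

\emph{Step 1: an approximate Bloch wave.}
Put $N=|m|^{\delta/(16\tau)}$, so that $N^2\le|m|^{1/8}$. For large $|m|$ we have $V_{\sqrt N}=V$. Apply Theorem~\ref{iter} at scale $\sqrt N$. The resulting error is at most $N^{-k}$ in the norm $|\cdot|_N$, so we may then apply Lemma~\ref{step} at scale $N$ with $L=144k\tau/\delta$. We obtain a conjugacy $B$ and a constant $A$ with $\|A\|\le5$ and
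\[
|B|_{N^2}\le N^{2\tau}=|m|^{\delta/8},\qquad|\deg B|\le|m|/2,\qquad\|(S_E^V)^B-A\|_0\le|m|^{-3k}.
\]
Lemma~\ref{normal} now gives $\cB=BPR_{\ip{m'}\theta/2}$, of degree $m$, with
\begin{equation}\label{id}
\big\|(S_E^V)^{\cB}\mp I\big\|_0\le|m|^{-2k}.
\end{equation}
Let $(u_1,u_2)$ be the first row of $\cB$, and define
\[
\mu=[u_1^2+u_2^2],\qquad\psi=\mu^{-1/2}(u_1+iu_2).
\]
The second row of $S_E^V\cB$ is also $(u_1,u_2)$. By \eqref{id}, the second row of $\cB$ therefore has mean square at most $2\mu$, and so $[\|\cB\|^2]\le3\mu$. On the other hand, $\|\cB(\theta)\|=\|B(\theta)P\|$ is at least $1$ and at least $\|P\|/\|B\|_0$. Thus
\begin{equation}\label{mu}
\tfrac13\max\{1,|m|^{-\delta/4}\|P\|^2\}\le\mu\le\|\cB\|_0^2\le C|m|^{\tau+\delta/4}.
\end{equation}
Since $R_\phi(1,i)^{\mathsf T}=e^{-2\pi i\phi}(1,i)^{\mathsf T}$, we can write
\[
\psi=e^{-\pi i\ip{m'}\theta}\varphi,\qquad\varphi=\mu^{-1/2}(1,0)BP(1,i)^{\mathsf T},
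\]
and \eqref{mu} gives $|\varphi|_{N^2}\le3|m|^{\delta/4}$. Combining this with \eqref{decay} and $|m|/2\le|m'|\le2|m|$, we find
\begin{equation}\label{psi}
\|\psi\|_r\le C_r|m|^{r+\delta/4}\quad(r\ge0),\qquad[\psi^2],\ [\psi^3\bar\psi],\ [\psi^4]\longrightarrow0.
\end{equation}
Indeed, the three means are the Fourier coefficients of $\varphi^2$, $\varphi^3\bar\varphi$ and $\varphi^4$ at $m'$, $m'$ and $2m'$. Each is at most $81|m|^\delta e^{-|m'|/N^2}$.

\emph{Step 2: the perturbation.}
The functions $p=|\psi|^2$ and $q=\Re\psi^2$ are $\Z^d$-periodic. We have $[p]=1$, hence $[p^2]\ge1$, and also $2q^2=p^2+\Re\psi^4$. So \eqref{psi} implies
\begin{equation}\label{pq}
[q]=o(1),\qquad[pq]=o(1),\qquad[q^2]\ge\tfrac12-o(1).
\end{equation}
Define
\[
W=tq,\qquad t=4|m|^{-k-\delta}.
\]
By \eqref{psi} and the Leibniz rule, $\|W\|_k\le Ct|m|^{k+\delta/2}\le C|m|^{-\delta/2}$, as required.

Let $|s|\le t/4$. All the estimates below are uniform in $s$. From $S_{E+s}^{V+W}=S_E^V\left(\begin{smallmatrix}1&0\\W-s&1\end{smallmatrix}\right)$ we get
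\begin{equation}\label{pert}
(S_{E+s}^{V+W})^{\cB}=(S_E^V)^{\cB}(I+F),\qquad F=(tq-s)\begin{pmatrix}-u_1u_2&-u_2^2\\u_1^2&u_1u_2\end{pmatrix}.
\end{equation}
Here $u_1^2=\frac\mu2(q+p)$ and $-u_2^2=\frac\mu2(q-p)$. By \eqref{mu} and \eqref{pq}, the two off-diagonal entries of $[F]$ satisfy
\begin{equation}\label{pos}
\tfrac\mu2\big[(tq-s)(q\pm p)\big]\ge\tfrac\mu2\big(\tfrac t2-|s|-o(t)\big)\ge\tfrac t{30}.
\end{equation}

\emph{Step 3: averaging.}
As in \cite{MP}, solve $Y(\cdot+\alpha)-Y=F-[F]$ by Fourier series, with $Y:\T^d\to\mathrm{sl}(2,\R)$ of mean zero. Fix an integer $r$ with $\tau+d<r<3\tau$. The Diophantine condition gives $\|Y\|_0\le C\|F\|_r$. By \eqref{mu} and \eqref{psi},
\[
\|Y\|_0+\|F\|_0\le C\|F\|_r\le Ct\mu|m|^{r+\delta}\le Ct|m|^{6\tau}.
\]
Using \eqref{id} and \eqref{pert}, we conclude that
\[
\pm(S_{E+s}^{V+W})^{\cB e^Y}=I+[F]+O\big(t^2|m|^{12\tau}+|m|^{-2k}\big)=I+[F]+o(t),
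\]
uniformly in $\theta$. By \eqref{pos} and $[F]=o(1)$, all four entries of this matrix are positive. The conjugated cocycle thus maps the arc of lines through the first quadrant into itself, and its rotation number $\varrho$ vanishes. Since $\deg(\cB e^Y)=m$, formula \eqref{rot} gives
\[
\varrho(S_{E+s}^{V+W})=\ip m\alpha\pmod\Z\qquad\text{for all }|s|\le t/4.
\]
By \eqref{label}, $|G_m(V+W)|\ge t/2=2|m|^{-k-\delta}$.
\end{proof}

\end{document}
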